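\documentclass[a4paper,11pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amssymb,mathtools,amsthm,amsmath,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}
\newtheorem{problem}[theorem]{\bf Problem}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Smallest eigenvalue, near-cliques, and a Brouwer-type inequality for all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph or a signed graph on $n$ vertices, with adjacency eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. Brouwer's Laplacian inequality and its signless analogue, both proved recently, say that $\sum_{i=1}^k\lambda_i\le n+k(k-3)/2$ for two kinds of line graphs. Here, we show that an inequality of this type needs only a lower bound on the smallest eigenvalue: there is an absolute constant $C$ such that, whenever $s\ge2$ and $\lambda_n\ge -s$,
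\[
\sum_{i=1}^k\lambda_i\le n+2s^{3/2}k^2+s^Ck^{3/2}\qquad\text{for all }1\le k\le n.
\]
The order $s^{3/2}$ of the coefficient of $k^2$ is optimal. In particular, blow-ups of line graphs, which give the coefficient $(s-1)/2$, are far from extremal for large $s$.

In addition, we show that $(s-1)/2$ is the correct coefficient, for every integer $s\ge 2$, among graphs in which non-adjacent vertices have boundedly many common neighbors, and that Brouwer's coefficient $1/2$ remains valid for all graphs when $s<3$.
\end{abstract}

\section{Introduction}

A \emph{signed graph} $G$ on a vertex set $V$ is given by a symmetric matrix $A=A(G)\in\{0,\pm1\}^{V\times V}$ with zero diagonal. If $A$ has no negative entries, then $G$ is a graph. For a symmetric matrix $M$, we write $\lambda_i(M)$ for its $i$-th largest eigenvalue, and we put $\lambda_i(G)=\lambda_i(A(G))$.

Let $H$ be a graph, and let $L(H)$ and $Q(H)$ be its Laplacian and signless Laplacian matrices. The first of the following inequalities was conjectured by Brouwer \cite{BH}, and the second by Ashraf, Omidi and Tayfeh-Rezaie.

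\begin{theorem}[Kothari, Tudose \cite{KT}; Yuan, Zhang \cite{YZ}]\label{thm:brouwer}
Let $H$ be a graph with $m$ edges, and let $1\le k\le |V(H)|$. Then,
\[
\sum_{i=1}^k\lambda_i(L(H))\le m+\binom{k+1}{2}\qquad\text{and}\qquad \sum_{i=1}^k\lambda_i(Q(H))\le m+\binom{k+1}{2}.
\]
\end{theorem}

The first uniform bound of the form $m+O(k^2)$ for the Laplacian was obtained by Lew \cite{Lew1}, using decompositions into star forests. The coefficient of $k^2$ was later brought down to $1/2$ (see \cite{Lew3,BBKL}). The conjectures of \cite{Lew1} on matching and covering numbers have since been settled as well \cite{LY,HQ}.

Theorem \ref{thm:brouwer} can be read as a statement about adjacency eigenvalues. If $B$ is the oriented or the unoriented incidence matrix of $H$, then $B^TB-2I$ is the adjacency matrix of a signed line graph or of the line graph of $H$, respectively. For such a $G$, which has $n=m$ vertices, the theorem says that
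\begin{equation}\label{eq:line}
\sum_{i=1}^k\lambda_i(G)\le n+\frac{k(k-3)}{2}.
\end{equation}
Nothing similar holds for general graphs. Gernert's conjecture that $\lambda_1+\lambda_2\le n$ was disproved by Nikiforov \cite{Nik}, and this sum can be as large as $8n/7-O(1)$ \cite{EMNA}. For large $k$, Mohar \cite{Moh} showed that the sum of the $k$ largest eigenvalues can have order $\sqrt{k}\,n$.

It is therefore natural to ask which property of line graphs is responsible for \eqref{eq:line}. Our main result shows that a lower bound on the smallest eigenvalue is enough.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $s\ge2$, and let $G$ be a signed graph on $n$ vertices with $\lambda_n(G)\ge -s$. Then, for all $1\le k\le n$,
\[
\sum_{i=1}^k\lambda_i(G)\le n+2s^{3/2}k^2+s^Ck^{3/2}.
\]
\end{theorem}

The coefficient of $n$ is exactly $1$, and the other terms do not depend on $n$. Taking $k=2$, or dividing by $k$, we obtain the following.

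\begin{corollary}
There is an absolute constant $C'$ such that every signed graph on $n\ge 2$ vertices with $\lambda_n\ge -s$, where $s\ge 2$, satisfies $\lambda_1+\lambda_2\le n+s^{C'}$, and $\lambda_k\le n/k+s^{C'}k$ for all $1\le k\le n$.
\end{corollary}

There is an obvious candidate for the extremal example. Let $s\ge2$ be an integer, let $k\ge3$, and replace each vertex of the line graph of $K_k$ by a clique of size $s-1$. The resulting graph has $n=(s-1)\binom k2$ vertices and smallest eigenvalue at least $-s$, and it satisfies
\begin{equation}\label{eq:blowup}
\sum_{i=1}^k\lambda_i\ge n+(s-1)\binom k2-sk.
\end{equation}
Indeed, the top $k$ eigenvalues of the line graph sum to $2\binom k2-2k$, and the blow-up replaces $A+I$ by its tensor product with an all-ones matrix of order $s-1$. This suggests that the coefficient of $k^2$ should be linear in $s$. It is not: the exponent $3/2$ in Theorem \ref{thm:main} is optimal, even for graphs.

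\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $s\ge2$ and $k\ge3$, there is a graph $G$ on $n\ge k$ vertices with $\lambda_n(G)\ge-s$ and
\[
\sum_{i=1}^k\lambda_i(G)\ge n+c\,s^{3/2}k^2-s^2k.
\]
\end{theorem}

The graphs in Theorem \ref{thm:lower} contain large \emph{near-cliques}, that is, complete graphs from which a graph of bounded degree has been removed. The next result shows that when every large near-clique is forced to be a clique, the blow-ups are asymptotically extremal.

\begin{theorem}\label{thm:closed}
Let $s\ge2$ and $\mu\ge0$. Let $G$ be a graph on $n$ vertices with $\lambda_n(G)\ge-s$, in which every two non-adjacent vertices have at most $\mu$ common neighbors. Then, for all $1\le k\le n$,
\[
\sum_{i=1}^k\lambda_i(G)\le n+\frac{s-1}{2}\,k^2+O_{s,\mu}(k^{3/2}).
\]
\end{theorem}

By \eqref{eq:blowup}, the coefficient is sharp for every integer $s\ge 2$ and every $\mu\ge4(s-1)$. Finally, for $s<3$ we determine the coefficient with no additional assumption.

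\begin{theorem}\label{thm:three}
Let $2\le s<3$, let $G$ be a signed graph on $n$ vertices with $\lambda_n(G)\ge-s$, and let $1\le k\le n$. Then, $\sum_{i=1}^k\lambda_i(G)\le n+k^2+O_s(k)$. If $G$ is a graph, then
\[
\sum_{i=1}^k\lambda_i(G)\le n+\frac{k^2}{2}+O_s(k).
\]
Both coefficients of $k^2$ are sharp.
\end{theorem}

By \eqref{eq:blowup}, the last inequality fails at $s=3$.

The proof of Theorem \ref{thm:main} has three steps. First, we cover $G$ by near-cliques, which take the role that stars play for line graphs (Proposition \ref{prop:structure}). This step is a quantitative version of Hoffman's structure theory \cite{Hof}; see also \cite{KKY}, and \cite{GMST} for signed graphs. The polynomial dependence on $s$ comes from a theorem of Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}. Next, we bound the eigenvalue sums of $G$ in terms of the spectra of the individual near-cliques (Proposition \ref{prop:local}). As in \cite{KT}, we work with a projection of rank $k$ and estimate a sum of local excesses. Last, we show that a near-clique has only $O(s^2)$ eigenvalues above $4s^{3/2}$. Theorem \ref{thm:brouwer} is used only for Theorem \ref{thm:three}.

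Section \ref{sec:prel} collects the tools we need, and Section \ref{sec:structure} constructs the near-cliques. We prove Theorems \ref{thm:main}, \ref{thm:closed} and \ref{thm:three} in Section \ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Section \ref{sec:conc} discusses what remains open.

\section{Preliminaries}\label{sec:prel}

\subsection{Eigenvalue bounds}

We write $\|M\|$ and $\|M\|_F$ for the operator and Frobenius norms, $M[S]$ for a principal submatrix, and $J$ for an all-ones matrix. By Ky Fan's principle, $\sum_{i=1}^k\lambda_i(M)$ is the maximum of $\tr(PM)$ over orthogonal projections $P$ of rank $k$. In particular, this sum is subadditive in $M$.

The following lemma is the source of the exponent $3/2$. The idea of passing to normalized tensor squares, in order to compare the bottom of a spectrum with its top, appears in the work of Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV}.

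\begin{lemma}\label{lem:bottom}
Let $a,b>0$, and let $M$ be a symmetric matrix with non-negative entries, row sums at most $a$, and $\lambda_2(M)\le b$. Then, for every orthogonal projection $P$ of rank $j$,
\[
|\tr(PM)|\le j\sqrt{ab}+a\,j^{3/4}.
\]
\end{lemma}
\begin{proof}
Write $P_{xy}=\ip{g_x}{g_y}$, where $g_x\in\mathbb R^j$ and $\sum_xg_xg_x^T=I$. Let $\Phi_x=g_xg_x^T/\|g_x\|$, with $\Phi_x=0$ if $g_x=0$. Then $\sum_x\|\Phi_x\|_F^2=j$.

Let $\varphi$ be a top unit eigenvector of $M$, and let $W=\sum_x\varphi_x\Phi_x$. The trace norm of $W$ is at most $\sum_x|\varphi_x|\|g_x\|\le\sqrt j$. For every unit vector $w$, we have $|w^TWw|\le\sum_x|\varphi_x||\ip{g_x}{w}|\le1$. Hence, $\|W\|_F^2\le\sqrt j$. Since $M\preceq bI+a\varphi\varphi^T$, we obtain
\[
\sum_{x,y}M_{xy}\ip{\Phi_x}{\Phi_y}\le bj+a\sqrt j.
\]
Moreover, $P_{xy}^2=\ip{\Phi_x}{\Phi_y}\|g_x\|\|g_y\|$. So, by the Cauchy--Schwarz inequality,
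\[
\tr(PM)^2\le\Big(\sum_{x,y}M_{xy}\ip{\Phi_x}{\Phi_y}\Big)\Big(\sum_{x,y}M_{xy}\|g_x\|\|g_y\|\Big)\le(bj+a\sqrt j)\,aj.\qedhere
\]
\end{proof}

\subsection{Cliques, packings, and random signs}

It is proved in \cite{JMTZ} that a graph with average degree $d$ and smallest eigenvalue at least $-d^\gamma$ has a clique of size $d^{1-O(\gamma)}$. We need only the following special case.

\begin{theorem}[Jin, Milojevi\'c, Tomon, Zhang \cite{JMTZ}]\label{thm:jmtz}
There are absolute constants $\gamma,d_0>0$ such that every graph with average degree $d\ge d_0$ and smallest eigenvalue at least $-d^\gamma$ has a clique of size at least $\sqrt d$.
\end{theorem}

The remaining results of this section are used only for Theorem \ref{thm:lower}.

\begin{theorem}[Sauer, Spencer \cite{SS}]\label{thm:ss}
Two graphs on $N$ vertices, with maximum degrees satisfying $2\Delta_1\Delta_2<N$, can be placed edge-disjointly on the same $N$ vertices.
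\end{theorem}

\begin{theorem}[Friedman \cite{Fri}, Bordenave \cite{Bor}; Mohanty, O'Donnell, Paredes \cite{MOP}]\label{thm:regular}
Fix $d\ge3$. For all large even $N$, there is a $d$-regular graph $F$ on $N$ vertices with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item All eigenvalues of $F$, other than one copy of $d$, have absolute value at most $3\sqrt d$.
\item A uniformly random signing of the edges of $F$ has adjacency matrix of norm at most $2\sqrt{d-1}+o(1)$, with probability $1-o(1)$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

Indeed, with high probability a random $d$-regular graph satisfies (i) and has at most one cycle in each ball of radius $\Omega_d(\log N)$ \cite{Fri,Bor}. By \cite{MOP}, the latter property implies (ii). We will need (ii) for biased signs.

\begin{lemma}\label{lem:biased}
Let $F$ be as in Theorem \ref{thm:regular}, and let $u$ be the constant unit vector. Give the edges of $F$ independent signs with common mean $\rho\in[-1,1]$, and let $A'$ be the resulting adjacency matrix. Then, with probability $1-o(1)$,
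\[
\|A'-\rho d\,uu^T\|\le8\sqrt d.
\]
\end{lemma}
\begin{proof}
Let $X=A'-\rho A(F)$, let $X'$ be an independent copy of $X$, and let $\Sigma$ be the matrix of a uniformly random signing. Fix $p\ge1$. By Jensen's inequality, $\mathbb E\|X\|^p\le\mathbb E\|X-X'\|^p$. The entries of $X-X'$ on the edges are independent, symmetric, and bounded by $2$. So, by convexity, $\mathbb E\|X-X'\|^p\le2^p\,\mathbb E\|\Sigma\|^p$.

Since $\|\Sigma\|\le d$ always, (ii) gives $\mathbb E\|\Sigma\|^p\le(2\sqrt d)^p+o(1)$. Thus, $\Pr(\|X\|>5\sqrt d)\le(4/5)^p+o(1)$. As $p$ is arbitrary, this probability tends to $0$. Finally, $\|A(F)-d\,uu^T\|\le3\sqrt d$ by (i).
\end{proof}

\section{The structure of signed graphs with bounded smallest eigenvalue}\label{sec:structure}

In this section, we show that $A(G)$ is a bounded perturbation of the Gram matrix of a sparse incidence matrix. For a matrix $B\in\{0,\pm1\}^{\cC\times V}$ and $c\in\cC$, we denote by $b_c$ the row of $B$ indexed by $c$, and by $S_c\subset V$ its support.

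\begin{proposition}\label{prop:structure}
There is an absolute constant $C_0$ such that the following holds. Let $s\ge2$ and $0<\delta\le1/(100s)$, and let $G$ be a signed graph on $V$ with $A=A(G)\succeq-sI$. Then, there is a matrix $B\in\{0,\pm1\}^{\cC\times V}$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item Every vertex lies in at most $s/(1-4\delta s)$ of the sets $S_c$.
\item For $c\ne c'$ and $\epsilon\in\{\pm1\}$, at most $(s-1)/(1-10\delta)$ vertices $x$ satisfy $b_c(x)=\epsilon b_{c'}(x)\ne0$.
\item For every $c$, we have $|S_c|\ge\delta^{-2}$, and $\sum_{y\in S_c\setminus\{x\}}\big(1-b_c(x)b_c(y)A_{xy}\big)\le4s^2$ for all $x\in S_c$.
\item $\|A-B^TB\|\le(s/\delta)^{C_0}$.
\end{enumerate}
If $G$ is a graph, then $B$ can be taken with entries in $\{0,1\}$.
\end{proposition}

Note that, by (a) and (b), every vertex lies in at most $2s$ of the sets, and $|S_c\cap S_{c'}|\le2s$ for $c\ne c'$.

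\begin{proof}
Let $(v_x)_{x\in V}$ be vectors with Gram matrix $A+sI$. For a non-zero $q\in\{0,\pm1\}^V$ with support $S$, let $m(q)=|S|^{-1}\sum_xq(x)v_x$. Since $|A_{xy}|\le1$,
\begin{equation}\label{eq:mean}
\|m(q)\|^2\le1+\frac{s-1}{|S|}.
\end{equation}
Let $\ell=\lceil s^2/\delta^2\rceil$. We call $q$ an \emph{$\ell$-clique} if $|S|=\ell$ and $A_{xy}=q(x)q(y)$ for all distinct $x,y\in S$. In this case we write $e_q=m(q)$, and $\|e_q\|^2=1+(s-1)/\ell\le1+\delta^2$.

\medskip\noindent\emph{Construction of $B$.}
Let $q$ be an $\ell$-clique with support $S$. The vectors $q(y)v_y-e_q$, for $y\in S$, have Gram matrix $(s-1)(I-J/\ell)$. Therefore, $\sum_{y\in S}\ip{q(y)v_y-e_q}{w}^2\le(s-1)\|w\|^2$ for every $w$. In particular,
\begin{equation}\label{eq:round}
\text{if }\|w\|^2\le s,\text{ then some }y\in S\text{ satisfies }|\ip{e_q}{w}-q(y)\ip{v_y}{w}|\le\delta.
\end{equation}
Taking $w=v_x$ for $x\notin S$, we see that $\ip{e_q}{v_x}$ is within $\delta$ of a number $b_q(x)\in\{0,\pm1\}$. For $x\in S$, the same holds with $b_q(x)=q(x)$, since $\ip{e_q}{v_x}=q(x)(1+(s-1)/\ell)$. Taking $w=e_{q'}$ for another $\ell$-clique $q'$, we then see that $\ip{e_q}{e_{q'}}$ is within $2\delta$ of $\{0,\pm1\}$.

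Let $\cC$ be a maximal family of $\ell$-cliques with $|\ip{e_c}{e_{c'}}|\le2\delta$ for all $c\ne c'$, and let $B$ be the matrix with rows $b_c$. If $G$ is a graph, then every $\ell$-clique has constant sign. We may then choose all $c\in\cC$ non-negative, and so $B$ is non-negative.

By maximality, for every $\ell$-clique $q$ there are $c\in\cC$ and $\epsilon\in\{\pm1\}$ with $\epsilon\ip{e_q}{e_c}\ge1-2\delta$. Then $\|e_q-\epsilon e_c\|^2\le6\delta$, and so $|b_q(x)-\epsilon b_c(x)|\le\sqrt{6\delta s}+2\delta<1$ for all $x$. Hence,
\begin{equation}\label{eq:represent}
b_q=\pm b_c\quad\text{for some }c\in\cC.
\end{equation}

\medskip\noindent\emph{Proof of (a).}
Assume that $x$ lies in $j\ge 1$ of the sets, and let $w=\sum_cb_c(x)e_c$. Then $\|w\|^2\le j(1+2\delta j)$ and $\ip{w}{v_x}\ge j(1-\delta)$. So $j(1-\delta)^2\le s(1+2\delta j)$, which gives $j(1-4\delta s)\le s$.

\medskip\noindent\emph{Proof of (b).}
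Let $Y\neq\emptyset$ be the set of vertices in question, and let $m=m(b_c|_Y)$ and $w=e_c+\epsilon e_{c'}$. Then $\ip mw\ge2-2\delta$ and $\|w\|^2\le2+6\delta$. Hence, $\|m\|^2\ge2-10\delta$, and the claim follows from \eqref{eq:mean}.

\medskip\noindent\emph{Proof of (c).}
The set $S_c$ contains the support of $c$, so $|S_c|\ge\ell$. Fix $x\in S_c$ and $\tau\in\{0,-1\}$. Let $Y$ be the set of $y\in S_c\setminus\{x\}$ with $b_c(x)b_c(y)A_{xy}=\tau$, and assume $Y\ne\emptyset$. For $m=m(b_c|_Y)$, we have $\ip{m}{e_c}\ge1-\delta$. So, by \eqref{eq:mean}, $\|m-e_c\|^2\le s/|Y|+3\delta$. On the other hand, $|\ip{m-e_c}{v_x}|\ge1-\delta$. Therefore,
\[
(1-\delta)^2\le\frac{s^2}{|Y|}+3\delta s,
\]
and thus $|Y|\le4s^2/3$. The two values of $\tau$ contribute $1$ and $2$ per vertex to the sum in (c), so this sum is at most $4s^2$.

\medskip\noindent\emph{Proof of (d).}
Fix $x\in V$, and let $Y$ be the set of vertices $y$ such that $A_{xy}\ne0$ and no $S_c$ contains both $x$ and $y$. We first show that $|Y|\le(s/\delta)^{O(1)}$. Assume $Y\neq\emptyset$, and let $q(y)=A_{xy}$ for $y\in Y$, and $q=0$ elsewhere. Let $A'$ be the matrix on $Y$ with entries $q(y)q(z)A_{yz}$, and let $H$ be the graph on $Y$ formed by the entries of $A'$ equal to $1$.

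Since $\ip{m(q)}{v_x}=1$, we have $\|m(q)\|^2\ge1/s$. So, the average degree of $H$ is at least $|Y|/s-s$. Moreover, $A(H)=(A'+A'\circ A')/2$, where $\circ$ is the entrywise product, and
\[
A'\circ A'+s^2I=(A'+sI)\circ(A'+sI)\succeq0
\]
by the Schur product theorem. Hence, $A(H)\succeq-s^2I$. If $|Y|/s-s\ge\max\{d_0,s^{2/\gamma},\ell^2\}$, then $H$ has a clique of size $\ell$, by Theorem \ref{thm:jmtz}. The restriction $q'$ of $q$ to this clique is an $\ell$-clique with $b_{q'}(x)=1$. By \eqref{eq:represent}, some $S_c$ contains both $x$ and the support of $q'$, contradicting the definition of $Y$. This proves the bound on $|Y|$.

Now, consider the absolute values of the entries in row $x$ of $A-B^TB$. The diagonal entry is at most $2s$. The vertices sharing no set $S_c$ with $x$ contribute $|Y|$ in total. Those sharing exactly one set with $x$ contribute at most $2s\cdot4s^2$, by (c). At most $(2s)^3$ other vertices share two or more sets with $x$, and each of them contributes at most $2s+1$. So, all absolute row sums are at most $(s/\delta)^{C_0}$ for a suitable $C_0$, and (d) follows.
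\end{proof}

\section{Sums of eigenvalues and near-cliques}\label{sec:upper}

In this section, we prove our upper bounds. The key step is the following result, which passes from the spectra of the sets $S_c$ to the spectrum of $G$.

\begin{proposition}\label{prop:local}
Let $A$ be a symmetric matrix on a set $V$ of size $n$, with $A+sI\succeq0$ for some $s\ge0$. Let $r,\sigma,j\ge1$, $\kappa\ge\sigma$ and $K\ge0$, and let $B\in\{0,\pm1\}^{\cC\times V}$ satisfy $\|A-B^TB\|\le K$. Assume that:
\begin{enumerate}[label=(\roman*),nosep]
\item every $x\in V$ lies in at most $r$ of the sets $S_c$;
\item $|S_c\cap S_{c'}|\le\sigma$ for all $c\ne c'$;
\item for every $c$, at most $j$ eigenvalues of $(A+sI)[S_c]$ exceed $\kappa$.
\end{enumerate}
Then, for all $1\le k\le n$,
\[
\sum_{i=1}^k\lambda_i(A)\le n+\frac\kappa2\,k^2+(2rK+j\sigma r+4\sigma r^3)\,k^{3/2}.
\]
\end{proposition}
\begin{proof}
Let $P$ be the orthogonal projection of $\mathbb R^{\cC}$ onto the top $\min\{k,|\cC|\}$ eigenvectors of $BB^T$, and let $B_x$ be the column of $B$ indexed by $x$. Since $BB^T$ and $B^TB$ have the same non-zero eigenvalues,
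\begin{equation}\label{eq:excess}
\sum_{i=1}^k\lambda_i(A)-n\le Kk+\sum_{x\in V}\big(\|PB_x\|^2-1\big).
\end{equation}
Let $p_c=P_{cc}\in[0,1]$. We call $c$ \emph{heavy} if $p_c\ge1/(2r^2)$, and \emph{light} otherwise. There are at most $2r^2k$ heavy indices. Let $p_H$ and $p_L$ be the sums of $p_c$ over the heavy and the light indices, so that $p_H+p_L\le k$. Let $B^L$ be the matrix obtained from $B$ by replacing its heavy rows by zero.

Fix $x\in V$, and let $\mathcal H_x$ be the set of heavy $c$ with $x\in S_c$. Define
\[
\omega_x=\sum_{c\in\mathcal H_x}p_c,\qquad e_x=\sum_{\{c,c'\}\subset\mathcal H_x}p_cp_{c'},\qquad\pi_x=\prod_{c\in\mathcal H_x}(1-p_c),\qquad g_x=\|PB^L_x\|^2.
\]
By (i) and the triangle inequality, $g_x\le1/2$. We have $\|PB_x\|^2=\omega_x+g_x+\gamma_x$, where
\[
\gamma_x=2\sum_{\{c,c'\}}b_c(x)b_{c'}(x)P_{cc'},
\]
and the sum is over the pairs of distinct indices at least one of which is heavy. The Bonferroni inequalities give $1-\omega_x\le\pi_x\le1-\omega_x+e_x$. Therefore,
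\begin{equation}\label{eq:pointwise}
\|PB_x\|^2-1\le e_x+(1-\pi_x)g_x-\pi_x(1-g_x)+\gamma_x\le e_x+\Big(\gamma_x-\frac{\pi_x}{2}\Big)+\omega_xg_x.
\end{equation}
We sum the three terms on the right separately.

\medskip\noindent\emph{The first term.} By (ii),
\begin{equation}\label{eq:t1}
\sum_xe_x\le\frac\sigma2\,p_H^2.
\end{equation}

\medskip\noindent\emph{The second term.}
If $\mathcal H_x=\emptyset$, then $\gamma_x=0$. Assume next that $\mathcal H_x=\{c\}$. Since $P^2=P$, we have $\sum_{c'\ne c}P_{cc'}^2=p_c(1-p_c)$. In particular, $\gamma_x=0$ if $p_c=1$. If $p_c<1$, then
\[
\gamma_x-\frac{1-p_c}{2}\le\frac{\gamma_x^2}{2(1-p_c)}\le\frac{2r}{1-p_c}\sum_{c'\ne c:\,x\in S_{c'}}P_{cc'}^2.
\]
By (ii), the sum of the last expression over $x\in S_c$ is at most $2r\sigma p_c$. So, the vertices with $|\mathcal H_x|=1$ contribute at most $2r\sigma k$.

There are at most $\sigma(2r^2k)^2/2=2\sigma r^4k^2$ vertices with $|\mathcal H_x|\ge2$. Also,
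\[
\sum_x\gamma_x^2\le2r^2\sigma\sum_{\{c,c'\}}P_{cc'}^2\le r^2\sigma k.
\]
By the Cauchy--Schwarz inequality, these vertices contribute at most $2\sigma r^3k^{3/2}$. Hence,
\begin{equation}\label{eq:t2}
\sum_x\Big(\gamma_x-\frac{\pi_x}{2}\Big)\le4\sigma r^3k^{3/2}.
\end{equation}

\medskip\noindent\emph{The third term.}
For a heavy $c$, let $T_c$ be the submatrix of $B^L$ formed by the columns in $S_c$. Its absolute row sums are at most $\sigma$ and its absolute column sums are at most $r$, so $\|T_c\|^2\le\sigma r$. Let $Q_c$ be the projection of $\mathbb R^{S_c}$ onto the eigenvectors of $(A+sI)[S_c]$ with eigenvalue at most $\kappa$. By (iii), $I-Q_c$ has rank at most $j$. Thus,
\[
\sum_x\omega_xg_x=\sum_{c\text{ heavy}}p_c\|PT_c\|_F^2\le j\sigma rk+\sum_{c\text{ heavy}}p_c\|PT_cQ_c\|_F^2=j\sigma rk+\tr(PTT^T),
\]
where $T$ is the matrix obtained by placing the blocks $\sqrt{p_c}\,T_cQ_c$ side by side. The heavy rows of $T$ vanish, so $\tr(PTT^T)\le\|T\|^2p_L$.

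To bound $\|T\|$, let $\xi=(\xi_c)$ be a unit vector, and let $y=\sum_c\sqrt{p_c}\,Q_c\xi_c\in\mathbb R^V$, where each summand is extended by zero. Then $T\xi=B^Ly$, and $\|y\|^2\le r$ by (i). The triangle inequality for the seminorm defined by $A+sI$ gives
\[
y^T(A+sI)y\le\Big(\sum_{c\text{ heavy}}\sqrt{p_c\kappa}\,\|\xi_c\|\Big)^2\le\kappa p_H.
\]
So, $\|T\xi\|^2\le y^TB^TBy\le y^T(A+sI)y+K\|y\|^2\le\kappa p_H+rK$. We obtain
\begin{equation}\label{eq:t3}
\sum_x\omega_xg_x\le\kappa p_Hp_L+(rK+j\sigma r)k.
\end{equation}

Since $\sigma\le\kappa$, we have $\sigma p_H^2/2+\kappa p_Hp_L\le\kappa k^2/2$. The result now follows from \eqref{eq:excess}--\eqref{eq:t3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $A=A(G)$, and let $B$ be given by Proposition \ref{prop:structure} with $\delta=1/(100s)$. We apply Proposition \ref{prop:local} with
\[
r=\sigma=2s,\qquad K=(100s^2)^{C_0},\qquad j=\lceil256s^2\rceil,\qquad\kappa=4s^{3/2}.
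\]
Only condition (iii) needs to be checked. Fix $c$. After conjugation by the diagonal matrix of signs $b_c$, the matrix $(A+sI)[S_c]$ becomes
\[
J+(s-1)I-M,
\]
where $M$ has zero diagonal and off-diagonal entries $1-b_c(x)b_c(y)A_{xy}\ge0$. By Proposition \ref{prop:structure}(c), the row sums of $M$ are at most $4s^2$. Since the displayed matrix is positive semi-definite and $J$ has rank one, $\lambda_2(M)\le s$.

If $M$ had $j$ eigenvalues smaller than $-3s^{3/2}$, then Lemma \ref{lem:bottom} would give
\[
3s^{3/2}<2s^{3/2}+4s^2j^{-1/4}\le3s^{3/2},
\]
which is impossible. So, $(s-1)I-M$ has at most $j-1$ eigenvalues larger than $\kappa$. Adding $J$ increases this number by at most one, and (iii) follows. Finally, as $s\ge2$, the coefficient of $k^{3/2}$ in Proposition \ref{prop:local} is at most $s^C$ for an absolute constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
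Apply Proposition \ref{prop:structure} with $\delta=\delta(s,\mu)$ so small that $(s-1)/(1-10\delta)<\lfloor s\rfloor$ and $\delta^{-2}>\mu+8s^2+2$. Since $B$ is non-negative, (b) gives $|S_c\cap S_{c'}|\le s-1$ for $c\ne c'$. By (c), every two vertices of $S_c$ have at least $|S_c|-2-8s^2>\mu$ common neighbors, and so they are adjacent. Hence, $(A(G)+sI)[S_c]=J+(s-1)I$. The result follows from Proposition \ref{prop:local}, with $r=2s$, $j=1$ and $\sigma=\kappa=s-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Apply Proposition \ref{prop:structure} with $\delta=\delta(s)$ so small that the bounds in (a) and (b) are smaller than $3$ and $2$, respectively. Then, each column of $B$ has at most two non-zero entries. By (b), the columns with two equal non-zero entries form the edges of a simple graph $H_+$ on $\cC$, and those with two opposite non-zero entries form the edges of a simple graph $H_-$. Thus,
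\[
BB^T=Q(H_+)+L(H_-)+D,
\]
where $D$ is a non-negative diagonal matrix, and $|E(H_+)|+|E(H_-)|+\tr D\le n$. By Theorem \ref{thm:brouwer} and subadditivity, the $k$ largest eigenvalues of $B^TB$ sum to at most $n+2\binom{k+1}2$. (If $k>|\cC|$, apply Theorem \ref{thm:brouwer} with $|\cC|$ in place of $k$.) If $G$ is a graph, then $H_-$ has no edges, and the bound improves to $n+\binom{k+1}2$. Both inequalities now follow from (d).

For graphs, sharpness follows from \eqref{eq:blowup} with $s=2$. For signed graphs, let $A+2I$ be the Gram matrix of the $n=k(k-1)$ vectors $e_i\pm e_j\in\mathbb R^k$, where $i<j$. This matrix has rank at most $k$, so $\sum_{i=1}^k\lambda_i(A)=2n-2k=n+k^2-3k$.
\end{proof}

\section{Graphs with large eigenvalue sums}\label{sec:lower}

In this section, we prove Theorem \ref{thm:lower}. Our graph consists of about $k/2$ near-cliques, joined by sparse bipartite graphs. On about $k/2$ further directions, each bipartite graph acts with strength of order $s^{3/2}$. This would normally create an eigenvalue of order $-s^{3/2}$. We prevent it by choosing the missing edges of the near-cliques so that they cancel the effect on exactly these directions.

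\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $s<450$, the line graph of $K_k$ suffices, by \eqref{eq:blowup}. So, we assume $s\ge450$, and set
\[
d=\lfloor s/150\rfloor\ge3,\qquad\beta=d^{-1/4},\qquad t=\lceil k/2\rceil,\qquad m=\lfloor k/2\rfloor.
\]
Let $W$ be a set of size $N$, where $N$ is even and sufficiently large in terms of $d$ and $k$. Let $F$ and $D$ be graphs on $W$ given by Theorem \ref{thm:regular}, of degrees $d$ and $2d^2$, respectively.

\medskip\noindent\emph{Two random lifts.}
Let $X=W\times\{\pm1\}^m$. Give each edge $ww'$ of $F$ a label $\eta_{ww'}\in\{\pm1\}^m$, where all coordinates of all labels are independent and have mean $\beta$. Let $\tilde F$ be the adjacency matrix of the graph on $X$ that joins $(w,h)$ to $(w',h\eta_{ww'})$, with coordinatewise multiplication. Define $\tilde D$ from $D$ in the same way, using labels whose coordinates have mean $-\beta^2$.

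For $S\subset[m]$, let $\chi_S(h)=\prod_{i\in S}h_i$. The space $\mathbb R^X$ is the orthogonal sum of the spaces $\mathbb R^W\otimes\chi_S$. On the summand indexed by $S$, the matrices $\tilde F$ and $\tilde D$ act as signings $F_S$ of $F$ and $D_S$ of $D$. In each of them the signs are independent, with means $\beta^{|S|}$ and $(-\beta^2)^{|S|}$, respectively.

Let $u\in\mathbb R^W$ be the constant unit vector. The number of sets $S$ does not depend on $N$. So, by Lemma \ref{lem:biased} and the law of large numbers, we can fix the labels so that, for all $S\subset[m]$ and $i\in[m]$,
\begin{equation}\label{eq:lifts}
\|F_S-\beta^{|S|}d\,uu^T\|\le8\sqrt d,\qquad\|D_S-2(-\beta^2)^{|S|}d^2\,uu^T\|\le12d,\qquad u^TF_{\{i\}}u\ge\frac{\beta d}{2}.
\end{equation}
Using $(Y+Z)^2\preceq2Y^2+2Z^2$ for symmetric $Y$ and $Z$, we obtain
\[
F_S^2+D_S\preceq2d^2\beta^{2|S|}\big(1+(-1)^{|S|}\big)\,uu^T+140d\,I.
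\]
The coefficient of $uu^T$ vanishes if $|S|$ is odd, and it is at most $4d^2\beta^4=4d$ if $|S|\ge2$ is even. For $S=\emptyset$, it equals $4d^2$. The all-ones matrix $J$ on $X$ acts as $|X|\,uu^T$ on that summand and as zero on the others, and $|X|\ge4d^2$. Therefore,
\begin{equation}\label{eq:M}
M:=J-I-\tilde D-\tilde F^2\succeq-145d\,I.
\end{equation}

\medskip\noindent\emph{The graph.}
Let $F'$ be the graph on $W$ that joins two distinct vertices if they have a common neighbor in $F$. Its maximum degree is at most $d^2$. By repeated use of Theorem \ref{thm:ss}, there are permutations $\pi_1,\ldots,\pi_t$ of $W$ such that the graphs $\pi_a(F')$ are pairwise edge-disjoint. Let $\Pi_a$ be the permutation matrix on $X$ that applies $\pi_a$ to the first coordinate. Define
\[
B=\big[\,\Pi_1\tilde F\ \ \cdots\ \ \Pi_t\tilde F\,\big],\qquad A=B^TB+I_t\otimes M.
\]
We check that $A$ is the adjacency matrix of a graph $G$ on $n=t|X|$ vertices. Each diagonal block is $J-I-\tilde D$, which has zero diagonal and entries in $\{0,1\}$. For $a\ne b$, an entry of the block $(a,b)$ counts the points common to the supports of a column of $\Pi_a\tilde F$ and a column of $\Pi_b\tilde F$. The points in one such support have distinct first coordinates. So, two common points would give a common edge of $\pi_a(F')$ and $\pi_b(F')$. Hence, these entries are also in $\{0,1\}$. By \eqref{eq:M}, $\lambda_n(G)\ge-145d\ge-s$.

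\medskip\noindent\emph{The eigenvalue sum.}
We exhibit $k=t+m$ orthonormal vectors. First, take the normalized indicator vectors of the $t$ blocks. Each has Rayleigh quotient $|X|-1-2d^2$, so together they contribute $n-t(2d^2+1)$.

Next, for $i\in[m]$, let $y_i\in\mathbb R^X$ be the unit vector $y_i(w,h)=h_i/\sqrt{|X|}$, and let $x_i=(y_i,\ldots,y_i)/\sqrt t$. The vectors $x_i$ are orthonormal, and they are orthogonal to the block indicators. Since $\Pi_ay_i=y_i$ for all $a$, we get from \eqref{eq:lifts} that
\[
\|Bx_i\|\ge\ip{Bx_i}{y_i}=\sqrt t\;u^TF_{\{i\}}u\ge\frac{\sqrt t\,\beta d}{2}.
\]
So, by \eqref{eq:M}, $x_i^TAx_i\ge td^{3/2}/4-145d$. By Ky Fan's principle, and since $mt\ge k^2/5$,
\[
\sum_{i=1}^k\lambda_i(G)\ge n+\frac{mt\,d^{3/2}}{4}-(2d^2+145d)k\ge n+\frac{d^{3/2}}{20}\,k^2-s^2k.
\]
As $d\ge s/300$, the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

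For $s\ge2$, let
\[
c(s)=\limsup_{k\to\infty}\ \frac1{k^2}\,\sup_G\Big(\sum_{i=1}^k\lambda_i(G)-|V(G)|\Big),
\]
where $G$ ranges over the graphs with at least $k$ vertices and smallest eigenvalue at least $-s$. We have shown that $c(s)=\Theta(s^{3/2})$, that $c(s)=1/2$ for $2\le s<3$, and that $c(s)\ge(\lfloor s\rfloor-1)/2$. We do not know the exact value of $c(s)$ for any $s\ge3$.

\begin{problem}
Is $c(3)=1$? What is the smallest integer $s$ for which $c(s)>(s-1)/2$?
\end{problem}

Theorem \ref{thm:jmtz} is needed only to make the last term in Theorem \ref{thm:main} polynomial in $s$. If one uses Ramsey's theorem in its place, the same proof gives the error term $O_s(k^{3/2})$. We have not tried to optimize the exponent $C$.

\begin{problem}
Is there an absolute constant $C$ such that $\sum_{i=1}^k\lambda_i(G)\le n+C\lambda_n(G)^2k^2$ for every graph $G$ on $n$ vertices and every $1\le k\le n$?
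\end{problem}

Finally, Lew \cite{Lew2} conjectured that the $k$ largest eigenvalues of the $(r-1)$-dimensional upper Laplacian of a simplicial complex sum to at most $f_r+\binom k2+rk$, where $f_r$ is the number of $r$-dimensional faces. Our results do not settle this conjecture. Proposition \ref{prop:local}, applied to the boundary matrix with $\sigma=j=1$ and $\kappa=r$, gives only $f_r+rk^2/2+O_r(k^{3/2})$. In view of \eqref{eq:blowup}, the conjectured coefficient $1/2$ cannot follow from the bound $-(r+1)$ on the smallest eigenvalue alone when $r\ge2$.

\end{document}
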